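# The mean-field Pontryagin principle for Lipschitz dynamics on convex subsets of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Pontryagin maximum principle for nonlocal continuity equations on a closed convex subset of an arbitrary separable Banach space, with terminal and state constraints. The dynamics, costs and constraints are only Lipschitz. This removes the reflexivity, differentiability and compactness hypotheses of Almi, Durastanti and Solombrino, and it is new even in $\mathbb R^d$. For differentiable dynamics the costate is a function of the state. For Lipschitz dynamics we show that it must in general be randomised, which answers a question of Urrea and Treumún.

## 1. Introduction

Let $C$ be a closed convex subset of a separable Banach space $E$, and let $Y$ be the closed span of $C-C$. We consider the problem of minimising
$$J(u)=\varphi(\mu_T)+\int_0^T L(t,\mu_t,u(t))\,dt$$
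over curves of probability measures on $C$ that start at a given $\mu_0$ and satisfy
$$\partial_t\mu_t+\operatorname{div}\big(A(t,\mu_t,\cdot,u(t))\mu_t\big)=0,\qquad G(\mu_T)\in S,\qquad h(t,\mu_t)\le0 .$$
The control set $U$ may be a set of feedback laws, so closed-loop controls are included.

### Previous results

For $C=\mathbb R^d$ and differentiable data, the maximum principle was proved by Bonnet and Rossi [8]. Constraints were added in [6,7], and Averboukh and Khlopin [4] gave a Lagrangian treatment of the free-endpoint problem. The two strongest results I know in the directions considered here are the following.

* **Almi, Durastanti and Solombrino** [1, Theorems 4.7 and 4.10] allow a convex state space. They assume that $Y$ is reflexive, $\mu_0$ has compact support, $U$ is compact in $C^1_b$, and the dynamics are continuously differentiable. The costs are differentiable and there are no terminal or state constraints.
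* **Urrea and Treumún** [14, Theorem 2.1] work in $\mathcal P_2(\mathbb R^d)$ with locally Lipschitz costs and state constraint. Their dynamics are continuously differentiable, and $L$ must be convex along plans or of the form $L_1(t,u)+L_2(\mu)$. In Remarks 2.3 and 2.4 they leave open general running costs and nonsmooth dynamics. They also ask whether the state–costate measure stays concentrated on a graph when the dynamics are nonsmooth.

For non-interacting finite-dimensional ensembles, Bettiol and Khalil [5] obtained nonsmooth conditions involving convex hulls of adjoint arcs.

### What is new

1. Theorem 1 is a maximum principle with **no differentiability of any datum and no reflexivity**. It allows both kinds of constraints, unbounded supports and noncompact control sets. In particular it applies to Lipschitz feedbacks.
2. Theorem 2 gives a deterministic costate when the dynamics are Gâteaux differentiable along the optimal trajectory alone. It contains the two results above. It removes reflexivity from the first (Corollary 4) and the structural condition on $L$ from the second.
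3. Theorem 3 answers the graph question negatively, already in $\mathbb R^3$.

The results cover the evolutionary games of [3] with a continuum of strategies, which reflexivity excludes. Feedbacks that are only measurable in space [2,4] pose a different problem and are not treated.

The proof builds on several known ideas: Lions' lift of measures to random variables (as in [4]), chattering variations [12,13,14], convolution in infinitely many directions [11], and mollification combined with Brouwer's theorem, in the tradition of Warga [15] and Sussmann [13]. Here we mollify without leaving the convex set and use one fixed point to select approximate multipliers. We then let the costates converge in law rather than weakly.

## 2. Statement of the results

### Notation

Fix $1\le q<\infty$, with conjugate exponent $q'$, and $\mu_0\in\mathcal P_q(C)$. We write $[X]$ for the law of a random variable $X$, and $\varphi(X)$ for $\varphi([X])$, and similarly for $L,G,h$.

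Since $Y$ is separable, the dual of $L^q(\Omega;Y)$ is isometrically the space $L^{q'}_*(\Omega)$ of weak\* measurable maps $P:\Omega\to Y^*$ with $\|P\|\in L^{q'}$. The pairing is $(P|V)=\mathbb E\langle P,V\rangle$. Integrals with values in a dual space are weak\* integrals.

Fix a dense sequence $(b_j)$ in $Y$ and embed $Y^*$ in $\mathbb R^{\mathbb N}$ by $p\mapsto(\langle p,b_j\rangle)_j$. Closed balls of $Y^*$ become compact sets. Convergence in law of $Y^*$-valued variables refers to this embedding.

### Hypotheses

Let $U$ be a separable metric space and $S\subset\mathbb R^m$ a closed convex set, with normal cone $N_S$. The field $A(t,\mu,c,u)$ takes values in $Y$. Put
$$F(t,X,u)=A(t,[X],X,u).$$
As in [1,14], solutions are given by characteristics. A *trajectory* of a measurable control $u$ is a continuous curve $X$ in $K:=L^q(\mu_0;C)$ with
$$X_t=\mathrm{id}+\int_0^tF(s,X_s,u(s))\,ds,\qquad \mu_t=[X_t].$$

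Fix a feasible control $\bar u$ with trajectory $\bar X$ and laws $\bar\mu_t$. Write $\bar F(t,X)=F(t,X,\bar u(t))$ and $\bar L(t,X)=L(t,X,\bar u(t))$.

For a finite set $U_0\subset U$, a *$U_0$-modification* is obtained by replacing $\bar u$ with constants from $U_0$ on finitely many intervals. Its *size* is their total length.

**(H1)** $A$ and $L$ are jointly measurable, and $h$ is continuous. For a.e. $t$, the map $u\mapsto(F(t,\bar X_t,u),L(t,\bar\mu_t,u))\in L^q(\mu_0;Y)\times\mathbb R$ is continuous.

**(H2)** There are $\rho,\kappa>0$ with the following properties, where $\mathcal T_t=\{\mu:W_q(\mu,\bar\mu_t)\le\rho\}$. The maps $\varphi,G$ are $\kappa$-Lipschitz on $\mathcal T_T$, and $h(t,\cdot)$ is $\kappa$-Lipschitz on $\mathcal T_t$. If $u$ is $\bar u$ or a constant control, there is $k_u\in L^1(0,T)$ such that, for a.e. $t$, all $\mu,\mu'\in\mathcal T_t$ and all $c,c'\in C$,
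$$
\begin{aligned}
\|A(t,\mu,c,u(t))-A(t,\mu',c',u(t))\|&\le k_u(t)\big(\|c-c'\|+W_q(\mu,\mu')\big),\\
|L(t,\mu,u(t))-L(t,\mu',u(t))|&\le k_u(t)W_q(\mu,\mu'),\\
\|F(t,\bar X_t,u(t))\|_q+|L(t,\bar\mu_t,u(t))|&\le k_u(t).
\end{aligned}
$$

**(H3)** For each finite $U_0$, every $U_0$-modification of sufficiently small size has a trajectory.

For $C=E$, (H3) follows from (H2). For general $C$ it holds under the well-posedness hypothesis (HA1) of [1], which includes the tangency condition $c+\theta A\in C$. Indeed, for a frozen curve of measures the characteristics exist in $C$ by [9, Theorem I.4], and the usual contraction argument gives a trajectory.

We call $\bar u$ a *local minimiser* if, for each finite $U_0$, no feasible $U_0$-modification of sufficiently small size has lower cost. This includes local minimisers for the uniform distance between trajectories and for an $L^r$ distance between controls, $r<\infty$.

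Set
$$\bar k=2k_{\bar u},\qquad M=(\kappa+\|\bar k\|_1)e^{\|\bar k\|_1}.$$
Then $\bar F(t,\cdot)$ and $\bar L(t,\cdot)$ are $\bar k(t)$-Lipschitz within distance $\rho$ of $\bar X_t$.

### The subdifferential

Let $X\in L^q(\Omega;C)$, $V\in L^q(\Omega;Y)$ and $P\in L_*^{q'}(\Omega)$. An *approximating sequence* consists of numbers $s_n\to0^+$ and triples $(X_n,V_n,P_n)$, on arbitrary probability spaces, such that:

* $X_n$ and $X_n+s_nV_n$ take values in $C$, and $\|P_n\|_{q'}\le M$;
* $(X_n,V_n,P_n)\to(X,V,P)$ in law, and $[X_n,V_n]\to[X,V]$ in $W_q$.

For a function $\Psi(X,P)$ of the joint law, define
$$\Psi^\circ(X,P;V)=\sup\ \limsup_n\frac{\Psi(X_n+s_nV_n,P_n)-\Psi(X_n,P_n)}{s_n},$$
where the supremum is over approximating sequences, and
$$\partial\Psi(X,P)=\{\Xi\in L_*^{q'}(\Omega):(\Xi|V)\le\Psi^\circ(X,P;V)\text{ for all }V\}.$$
For functions of $X$ alone, omit $P$ and $P_n$.

Following Clarke [10], define $h^>(t,X;V)$ and $\partial^>h(t,X)$ in the same way, using quotients of $h(t_n,\cdot)$ with $t_n\to t$ and $h(t_n,X_n)>0$. We use $\sup\emptyset=-\infty$, so $\partial^>h(t,X)$ is empty when $h(t,X)<0$.

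The convergence in this definition is metrisable. A diagonal argument therefore shows that $\Psi^\circ$ and $h^>$ are upper semicontinuous in $V$. Hence **it suffices to check the defining inequalities for a dense set of $V$**. Section 6 shows that in $\mathbb R^d$ we obtain Clarke's derivative.

Given $\lambda_0\ge 0$, the Hamiltonian is
$$\mathcal H(t,X,P,u)=(P|F(t,X,u))-\lambda_0L(t,X,u).$$
It depends only on $\nu=[X,P]$, and for $\lambda_0=1$ it is the Hamiltonian of [1]. Write $\bar{\mathcal H}_t=\mathcal H(t,\cdot,\cdot,\bar u(t))$.

### The theorems

**Theorem 1.** *Assume (H1)–(H3), and let $\bar u$ be a local minimiser. Then there exist:*

* *$\lambda_0\ge0$, $\lambda\in N_S(G(\bar\mu_T))$ and a measure $\eta\ge0$ on $[0,T]$, with $\lambda_0+|\lambda|+\eta([0,T])=1$;*
* *a probability space $(\Omega,\mathbb P)$ and a random variable $\zeta$ with law $\mu_0$;*
* *$Z\in L_*^{q'}(\Omega)$ and weak\* measurable curves $\Xi,\Gamma$ in $L_*^{q'}(\Omega)$, with $\|\Xi_t\|\le(M+1)\bar k(t)$ and $\|\Gamma_t\|\le\kappa$,*

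*such that $X_t=\bar X_t\circ\zeta$ and*
$$P_t=-Z+\int_t^T\Xi_s\,ds-\int_{(t,T]}\Gamma_s\,d\eta(s)\tag{1}$$
*satisfy:*

(i) *$\Xi_t\in\partial\bar{\mathcal H}_t(X_t,P_t)$ for a.e. $t$;*

(ii) *$Z\in\partial(\lambda_0\varphi+\lambda\cdot G)(X_T)$;*

(iii) *$\Gamma_t\in\partial^>h(t,X_t)$, and hence $h(t,\bar\mu_t)=0$, for $\eta$-a.e. $t$;*

(iv) *$\mathcal H(t,X_t,P_t,\bar u(t))=\max_{u\in U}\mathcal H(t,X_t,P_t,u)$ for a.e. $t$.*

An unconstrained problem corresponds to $h=-1$ and $S=\mathbb R^m$. In that case $\eta=0$, $\lambda=0$ and $\lambda_0=1$.

Put $\mathbb X=L^q(\mu_0;Y)$. We call a map $f$ *differentiable at $x\in K$* if there is a bounded linear operator $Df(x)$ on $\mathbb X$ such that
$$\lim_{s\to0^+}\frac{f(x+s(x'-x))-f(x)}s=Df(x)(x'-x)\qquad\text{for all }x'\in K .$$

**Theorem 2.** *Suppose also that $\bar F(t,\cdot)$ is differentiable at $\bar X_t$ for a.e. $t$. Then Theorem 1 holds with $(\Omega,\mathbb P)=(C,\mu_0)$, $\zeta=\mathrm{id}$, and (i) replaced by*

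(i′) *$D\bar F(t,\bar X_t)^*P_t-\Xi_t\in\partial\big(\lambda_0\bar L(t,\cdot)\big)(X_t)$ for a.e. $t$.*

*If moreover $\bar L(t,\cdot)$ is differentiable at $\bar X_t$ for a.e. $t$, and $\varphi,G$ are differentiable at $\bar X_T$, the subdifferentials in (i′) and (ii) can be replaced by derivatives.*

**Theorem 3.** *There is an unconstrained problem with $C=\mathbb R^3$, $U=[-1,1]^2$, compactly supported $\mu_0$ and globally Lipschitz data which has a global minimiser with the following property. For all multipliers as in Theorem 1 and every $t$, the measure $[X_t,P_t]$ is not concentrated on a graph over the state variable.*

**Corollary 4.** *Theorems 4.7 and 4.10 of [1] hold without reflexivity, with the costate equation understood in the weak\* sense. The state–costate measures still have norm-compact support and form a Lipschitz curve.*

## 3. Two lemmas

The set $K$ is closed, convex and separable. The span $\mathbb R(K-K)$ contains all functions $1_B(c-c')$, so it is dense in $\mathbb X$. Choose $x_*\in K$ and vectors $e_j$ with $\|e_j\|\le1$ and $x_*+e_j\in K$, whose span $\mathbb X_0$ is dense in $\mathbb X$.

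Let $\theta_j$ be independent real variables with a common smooth density supported in $(1/4,3/4)$. Put
$$\Theta=x_*+\sum_{j\ge1}2^{-j}\theta_je_j,\qquad R=1+\rho+\max_t\|\bar X_t-x_*\| .$$
By convexity, this expression for $\Theta$ lies in $K$ for all values $\theta_j\in[0,1]$.

In this section $\bar x$ is one of the points $\bar X_t$, and $K_r=\{x\in K:\|x-\bar x\|\le r\}$. Let $f:K_\rho\to\mathbb W$ be an $\ell$-Lipschitz map into a Banach space. For $0<\delta<\rho/(2R)$ and $x\in K_{\rho/2}$, define
$$f_\delta(x)=\mathbb E_\Theta\, f\big((1-\delta)x+\delta\Theta\big).$$

**Lemma 5.** *There are operators $Df_\delta(x)\in\mathcal L(\mathbb X,\mathbb W)$, linear in $f$ and compatible with bounded linear maps on $\mathbb W$, with the following properties on $K_{\rho/2}$.*

(a) *$\|f_\delta-f\|\le\ell R\delta$, $\|Df_\delta(x)\|\le\ell$, and $x\mapsto Df_\delta(x)v$ is continuous for each $v$.*

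(b) *Along any segment in $K_{\rho/2}$, $\frac d{d\sigma}f_\delta(x+\sigma v)=Df_\delta(x+\sigma v)v$.*

(c) *Let $\mathbb W=\mathbb R$. For each $x$ and each $v\in\mathbb X$ there are $x',v'$ and $s\in(0,\delta)$ such that $x',x'+sv'\in K_\rho$, $\|x'-x\|\le R\delta$, $\|v'-v\|\le\delta(1+\|v\|)$, and*
$$Df_\delta(x)v\le\frac{f(x'+sv')-f(x')}s+\delta .$$

*Proof.* The first bound follows from $\|\Theta-x\|\le R$.

Adding $\frac\delta{1-\delta}\sum_{j\le N}2^{-j}\tau_je_j$ to $x$, with $|\tau_j|\le1/4$, amounts to shifting $\theta_j$ by $\tau_j$. So $f_\delta$ is defined and $\ell$-Lipschitz on the set of all such translates of points of $K_{\rho/2}$. A change of variables moves the shifts onto the densities. Thus $f_\delta$ is smooth in $(\tau_1,\dots,\tau_N)$, and its partial derivatives at $\tau=0$ are continuous in $x$.

Consequently the directional derivative $Df_\delta(x)v$ exists for $v\in\mathbb X_0$. It is linear in $v$, continuous in $x$, and bounded by $\ell\|v\|$. Extending it by density proves (a).

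If $x+sv\in K_{\rho/2}$, $v_0\in\mathbb X_0$ and $s$ is small, then
$$\|f_\delta(x+sv)-f_\delta(x+sv_0)\|\le\ell|s|\,\|v-v_0\|.$$
Divide by $|s|$, let $s\to0$, and then let $v_0\to v$. This proves (b).

For (c), choose $v_0\in\mathbb X_0$ with $\|v_0-v\|\le\delta$ close enough to $v$, and then $s$ small enough, that
$$Df_\delta(x)v\le s^{-1}\big(f_\delta(x+sv_0)-f_\delta(x)\big)+\delta .$$
This quotient is the mean of $s^{-1}(f(x'+sv')-f(x'))$, where $x'=(1-\delta)x+\delta\Theta$ and $v'=(1-\delta)v_0$. Some value of $\Theta$ gives at least the mean. ∎

When $f$ and $x$ depend measurably on parameters, so does $Df_\delta(x)v$, being a limit of difference quotients. The same applies to $Df(x)v$ when $f$ is differentiable at $x$.

**Lemma 6.** *Suppose $f$ is differentiable at $\bar x$. Then $\|Df(\bar x)\|\le\ell$. If $\varepsilon_j\to0^+$, $\bar x+\varepsilon_jv_j\in K_\rho$ and $y\in\mathbb X$, then*
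$$\Big\|\frac{f(\bar x+\varepsilon_jv_j)-f(\bar x)}{\varepsilon_j}-Df(\bar x)y\Big\|\le3\ell\|v_j-y\|+o(1).$$

*Proof.* Subtracting the difference quotients towards $x',x''\in K$ gives $\|Df(\bar x)(x'-x'')\|\le\ell\|x'-x''\|$. Density gives the norm bound.

Given $\gamma>0$, let $z$ be one of the $v_j$ with $\|z-y\|\le\inf_j\|v_j-y\|+\gamma$. The quotient in the fixed direction $z$ converges to $Df(\bar x)z$. So the left side is at most
$$\ell\|v_j-z\|+\ell\|z-y\|+o(1)\le3\ell\|v_j-y\|+2\ell\gamma+o(1).$$
Since $\gamma$ is arbitrary, the claim follows. ∎

## 4. Approximate multipliers

Enumerate all pairs $(I_i,u_i)$, where $I_i$ is a rational interval intersected with $[0,T]$ and $u_i$ belongs to a fixed countable dense subset of $U$. Put
$$\Delta_i(t)=1_{I_i}(t)\big(F(t,\bar X_t,u_i)-\bar F(t,\bar X_t)\big),\qquad 
\Delta_i^0(t)=1_{I_i}(t)\big(L(t,\bar X_t,u_i)-\bar L(t,\bar X_t)\big).$$

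Fix $n$, and set $Q=[0,1]^n$ and $k=1+\bar k+2\sum_{i\le n}k_{u_i}$. Let $0<\varepsilon\le1/n$ be small. In this section, $O(\cdot)$ and $o(\cdot)$ refer to $\varepsilon\to0$ with $n$ fixed, uniformly in $a\in Q$ and $t$.

### Step 1: Variations

For an integer $N$ and $i\le n$, consider the disjoint sets
$$B_i(a)=\Big\{t\in I_i:\ Nt-\lfloor Nt\rfloor\in\big[\tfrac{i-1}n,\tfrac{i-1}n+\varepsilon a_i\big)\Big\}.$$
For every Bochner integrable $g$,
$$\sup_{a,t}\Big\|\int_0^t(1_{B_i(a)}-\varepsilon a_i1_{I_i})\,g\,ds\Big\|\longrightarrow0\qquad(N\to\infty).$$
This is clear for step functions and follows in general by density. Choose $N$ so that these suprema are at most $\varepsilon^2$ for $g=k,\Delta_i,\Delta_i^0$ and all $i\le n$.

Let $u^a$ equal $u_i$ on $B_i(a)$ and $\bar u$ elsewhere. The integral of $k$ over $\bigcup_iB_i(a)$ is $O(\varepsilon)$. In particular $u^a$ has size $O(\varepsilon)$, so it has a trajectory $X^a$. Put $w^a=X^a-\bar X$. As long as $\|w^a\|\le\rho$, (H2) gives
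$$\|w_t^a\|\le\int_0^tk\|w^a_s\|\,ds+O(\varepsilon).$$
By Gronwall's lemma, $\|w_t^a\|=O(\varepsilon)<\rho/2$ on all of $[0,T]$.

The measure of $\{u^a\ne u^{a'}\}$ tends to zero as $a'\to a$. So the same estimate shows that $X^a$ is unique, and that $X^a\in C([0,T];K)$ and $J(u^a)$ are continuous in $a$.

On the sets $B_i(a)$, replacing $X^a$ by $\bar X$ in the increments due to the change of control costs $O(\varepsilon^2)$ after integration. Hence
$$w_t^a=\int_0^t\Big(\bar F(s,X_s^a)-\bar F(s,\bar X_s)+\varepsilon\sum_ia_i\Delta_i\Big)ds+O(\varepsilon^2),\tag{2}$$
$$J(u^a)-J(\bar u)=\varphi(X_T^a)-\varphi(\bar X_T)+\int_0^T\Big(\bar L(s,X_s^a)-\bar L(s,\bar X_s)+\varepsilon\sum_ia_i\Delta_i^0\Big)ds+O(\varepsilon^2).\tag{3}$$

### Step 2: Multipliers depending continuously on $a$

By local minimality, the continuous function
$$a\mapsto\max\Big\{J(u^a)-J(\bar u)+\varepsilon^2,\ \operatorname{dist}(G(X_T^a),S),\ \max_th(t,X_t^a)\Big\}$$
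is positive on $Q$. Let $3\beta>0$ be its minimum. Choose $\delta\le\varepsilon^2$ as in Section 3 with $2\kappa R\delta<\beta$.

Write $X_t^{a,\sigma}=\bar X_t+\sigma w_t^a$ for $0\le\sigma\le1$. Define
$$
\begin{aligned}
\lambda_0^a&=\gamma_a\big(J(u^a)-J(\bar u)+\varepsilon^2\big)^+,&
\lambda^a&=\gamma_a\big(G(X_T^a)-\operatorname{proj}_SG(X_T^a)\big),\\
\chi^a(t,\sigma)&=\gamma_a\big(h_\delta(t,X_t^{a,\sigma})-\beta\big)^+,&
\eta^a&=\Big(\int_0^1\chi^a(t,\sigma)\,d\sigma\Big)dt,
\end{aligned}
$$
where $\gamma_a>0$ is chosen so that $\lambda_0^a+|\lambda^a|+\eta^a([0,T])=1$. This normalisation is possible: if $h(t,X_t^a)\ge3\beta$ for some $t$, the continuous function $h_\delta(t,X_t^{a,\sigma})$ exceeds $\beta$ on a set of positive measure. The quantities $\gamma_a,\lambda_0^a,\lambda^a,\chi^a$ are continuous in $a$.

By the choice of $\delta$, for $x'\in K$ we have
$$\chi^a(t,\sigma)>0\ \text{ and }\ \|x'-X_t^{a,\sigma}\|\le R\delta\quad\Longrightarrow\quad h(t,x')>0.\tag{4}$$

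Put
$$g_t^a=\int_0^1\chi^a(t,\sigma)\,Dh_\delta(t,X_t^{a,\sigma})\,d\sigma,$$
so that $\|g_t^a\|\,dt\le\kappa\,\eta^a$. Since $h_\delta(t,\bar X_t)<\beta$, Lemma 5(b) gives
$$(g_t^a|w_t^a)=\tfrac12\gamma_a\big[(h_\delta(t,X_t^a)-\beta)^+\big]^2\ge0 .$$
Also $\lambda^a\cdot(G(X_T^a)-G(\bar X_T))\ge0$, because $G(\bar X_T)$ lies in the convex set $S$. Therefore
$$\lambda_0^a\big(J(u^a)-J(\bar u)\big)+\lambda^a\cdot\big(G(X_T^a)-G(\bar X_T)\big)+\int_0^T(g_t^a|w_t^a)\,dt\ge-\varepsilon^2.\tag{5}$$

### Step 3: Linearisation

Define
$$\mathbf A_t^av=\int_0^1D\bar F_\delta(t,X_t^{a,\sigma})v\,d\sigma,\qquad 
\Lambda_t^a=\lambda_0^a\int_0^1D\bar L_\delta(t,X_t^{a,\sigma})\,d\sigma,$$
$$Z^a=\int_0^1D(\lambda_0^a\varphi+\lambda^a\cdot G)_\delta(X_T^{a,\sigma})\,d\sigma .$$
By Lemma 5, $\|\mathbf A_t^a\|\le\bar k(t)$ and
$$\|\bar F(t,X_t^a)-\bar F(t,\bar X_t)-\mathbf A_t^aw_t^a\|\le2R\varepsilon^2\,\bar k(t).$$
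The analogous estimates hold for $\Lambda^a_t$ and $Z^a$.

Let $y_i^a$ solve $\dot y=\mathbf A_t^ay+\Delta_i$ with $y(0)=0$. By (2) and Gronwall's lemma,
$$w^a=\varepsilon\sum_ia_iy_i^a+o(\varepsilon).\tag{6}$$
Define $\Phi:Q\to\mathbb R^n$ by
$$\Phi_i(a)=(Z^a|y_i^a(T))+\int_0^T\Big[(\Lambda_t^a+g_t^a\,|\,y_i^a(t))+\lambda_0^a\Delta_i^0(t)\Big]dt .$$
Substituting (3) and (6) in (5) and dividing by $\varepsilon$ gives
$$a\cdot\Phi(a)\ge-o(1)\qquad\text{uniformly on }Q.\tag{7}$$

For fixed $\varepsilon$, the map $\Phi$ is continuous. Indeed, as $a'\to a$, Lemma 5(a) and dominated convergence give $(\mathbf A^{a'}-\mathbf A^a)y_i^a\to0$ in $L^1(0,T;\mathbb X)$. Hence $y_i^{a'}\to y_i^a$ uniformly. The functionals $Z^a,\Lambda_t^a,g_t^a$ are weak\* continuous in $a$, with integrable bounds.

### Step 4: Choice of $a$

Fix $\varepsilon$ so small that $a\cdot\Phi(a)\ge-1/n$ and $\|w_t^a\|\le1/n$ for all $a,t$. By Brouwer's theorem, the map $a\mapsto\operatorname{proj}_Q(a-\Phi(a))$ has a fixed point $a$. At this point $\Phi(a)\cdot(a'-a)\ge0$ for all $a'\in Q$. Taking coordinate vectors for $a'$, we get
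$$\Phi_i(a)\ge-1/n\qquad(i\le n).\tag{8}$$

### Step 5: The costate

For this $a$, Picard iteration in $C([0,T];\mathbb X^*)$ gives a unique solution of
$$P_t^a=-Z^a+\int_t^T(\Xi_s^a-g_s^a)\,ds,\qquad \Xi_s^a:=(\mathbf A_s^a)^*P_s^a-\Lambda_s^a.\tag{9}$$
The integral is weak\*, so reflexivity is not needed. Since $\|Z^a\|+\int_0^T\|g^a_s\|\,ds\le\kappa$, Gronwall's lemma gives
$$\|P_t^a\|\le M,\qquad\|\Xi_t^a\|\le(M+1)\bar k(t).$$
Integration by parts, justified by Fubini's theorem, gives
$$-(Z^a|y_i^a(T))=\int_0^T\big[(\Lambda_t^a+g_t^a|y_i^a)+(P_t^a|\Delta_i)\big]dt.$$

From now on a superscript $n$ replaces $a$ on the objects just selected, and $\delta_n\le n^{-2}$ is the corresponding $\delta$. Inequality (8) becomes
$$\int_0^T\big[(P_t^n|\Delta_i(t))-\lambda_0^n\Delta_i^0(t)\big]dt\le\frac1n\qquad(i\le n).\tag{10}$$

### Step 6: Changes for Theorem 2

In Step 3, take instead $\mathbf A_t^a=\mathbf A_t:=D\bar F(t,\bar X_t)$. Then $y_i$ does not depend on $a$, and we must recheck (6).

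Let $\varepsilon_j\to0$ and $a^j\to a$, and put
$$r_j(t)=\Big\|w_t^{a^j}/\varepsilon_j-\sum_ia_iy_i(t)\Big\|.$$
By (2), Lemma 6 and dominated convergence, $r_j(t)\le3\int_0^t\bar k\,r_j\,ds+o(1)$ uniformly in $t$. So $r_j\to0$ uniformly. As $Q$ is compact, (6) follows.

Under the additional hypotheses of Theorem 2, take also
$$\Lambda_t^a=\lambda_0^aD\bar L(t,\bar X_t),\qquad Z^a=D(\lambda_0^a\varphi+\lambda^a\cdot G)(\bar X_T).$$
Lemma 6, applied along the same sequences, shows that the resulting errors in (5) are $o(\varepsilon)$. Thus (7) holds in both cases, and Steps 4 and 5 are unchanged.

## 5. Proof of Theorems 1 and 2

Pass to a subsequence along which $\lambda_0^n\to\lambda_0$, $\lambda^n\to\lambda$ and $\eta^n\rightharpoonup\eta$. The normalisation is preserved. Since $\lambda^n\in N_S(\operatorname{proj}_SG(X_T^n))$, we have $\lambda\in N_S(G(\bar\mu_T))$.

Call $t$ *regular* if $\eta(\{t\})=0$. All but countably many times are regular. Fix a countable dense set $\mathcal D$ of regular times.

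### The probability space

Let $\Omega=C\times(\mathbb R^{\mathbb N})^{\mathcal D}$, with coordinates $\zeta$ and $(\Pi_t)_{t\in\mathcal D}$. This is a Polish space. Put
$$\iota_n(c)=\big(c,(P_t^n(c))_{t\in\mathcal D}\big),\qquad\mathbb P_n=(\iota_n)_\#\mu_0 .$$
The first marginal of $\mathbb P_n$ is $\mu_0$, and each real coordinate is bounded in $L^1(\mathbb P_n)$. So the sequence is tight, and we may assume $\mathbb P_n\rightharpoonup\mathbb P$.

The norm of $Y^*$, extended by $+\infty$, is lower semicontinuous on $\mathbb R^{\mathbb N}$. Hence $\Pi_t\in L_*^{q'}(\Omega,\mathbb P)$, with norm at most $M$.

### The multipliers

Choose a countable $\mathbb Q$-linear space $\mathcal V$, dense in $L^q(\mathbb P;Y)$, consisting of finite sums $\sum f_jb_j$ with $f_j\in C_b(\Omega)$. For $V\in\mathcal V$ put $V^n=V\circ\iota_n\in\mathbb X$. Then $\|V^n\|_q\to\|V\|_q$.

By a diagonal extraction we may assume that, for each $V\in\mathcal V$:

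* the numbers $(Z^n|V^n)$ converge;
* the functions $t\mapsto(\Xi_t^n|V^n)$ converge weakly in $L^1(0,T)$;
* the measures $(g_t^n|V^n)\,dt$ converge weakly\*.

The limits are $\mathbb Q$-linear in $V$. In absolute value they are bounded by $\kappa\|V\|_q$, $(M+1)\bar k\|V\|_q$ and $\kappa\|V\|_q\,\eta$, respectively. Take densities with respect to $\eta$ in the third case, discard countably many null sets, and extend in $V$ by continuity. The limits then have the form
$$(Z|V),\qquad(\Xi_t|V),\qquad(\Gamma_t|V)\,d\eta(t),$$
where $Z,\Xi,\Gamma$ are measurable and bounded as in Theorem 1.

Define $P_t$ by (1). By (9),
$$(P_t^n|V^n)\to(P_t|V)\qquad(t\text{ regular},\ V\in\mathcal V).\tag{11}$$
For $t\in\mathcal D$, the function $\langle\Pi_t,V\rangle$ is continuous on $\Omega$ and bounded in $L^{q'}(\mathbb P_n)$, where $q'>1$. So the left side of (11) also converges to $(\Pi_t|V)$. Therefore $P_t=\Pi_t$ for $t\in\mathcal D$.

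### Joint convergence

We claim that, for $x\in L^q(\mu_0;E)$, $V\in\mathcal V$ and regular $t$,
$$(x,V^n,P_t^n)\to(x\circ\zeta,V,P_t)\ \text{in law},\qquad[x,V^n]\to[x\circ\zeta,V]\ \text{in }W_q.\tag{12}$$

For continuous $x$ and $t\in\mathcal D$, the first assertion follows from $\mathbb P_n\rightharpoonup\mathbb P$. It extends to all $x$ because bounded continuous functions are dense in $L^q(\mu_0;E)$. It extends to regular $t$ by letting $s\to t$ in $\mathcal D$: if $I$ is the closed interval between $s$ and $t$, both $\|P_t-P_s\|$ and $\limsup_n\|P_t^n-P_s^n\|$ are at most
$$(M+1)\int_I\bar k+\kappa\,\eta(I),$$
which tends to zero. The second assertion follows because $x$ has a fixed law and the $V^n$ are uniformly bounded.

For $v\in\mathbb X$, (12) gives $\|v-V^n\|_q\to\|v\circ\zeta-V\|_q$. The right side can be made arbitrarily small by the choice of $V$. With (11) this yields
$$(P_t^n|v)\to(P_t|v\circ\zeta)\qquad(t\text{ regular},\ v\in\mathbb X).\tag{13}$$

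### Proof of (iv)

By (10), (13) and dominated convergence,
$$\int_{I_i}\big[\mathcal H(t,X_t,P_t,u_i)-\mathcal H(t,X_t,P_t,\bar u(t))\big]dt\le0\qquad\text{for all }i.$$
Each point of the countable dense subset of $U$ occurs with every rational interval. So, for a.e. $t$, the integrand is nonpositive for all these points. The continuity in (H1) gives (iv).

### Proof of (i) and (ii)

Fix $V\in\mathcal V$ and a regular $t$ at which (H2) holds for $\bar u$. Put $f^n=(P_t^n|\bar F(t,\cdot))-\lambda_0^n\bar L(t,\cdot)$. Then
$$(\Xi_t^n|V^n)=\int_0^1Df^n_{\delta_n}(X_t^{n,\sigma})V^n\,d\sigma .$$
Choose $\sigma$ at which the integrand is at least its mean, and apply Lemma 5(c). We obtain $s_n\to0^+$ and $x_n,v_n$ with $x_n,x_n+s_nv_n\in K$, $\|x_n-\bar X_t\|\to0$, $\|v_n-V^n\|\to0$, and
$$(\Xi_t^n|V^n)\le\frac{f^n(x_n+s_nv_n)-f^n(x_n)}{s_n}+\delta_n .$$
By (12), $(x_n,v_n,P_t^n)$ is an approximating sequence for $(X_t,V,P_t)$. Replacing $\lambda_0^n$ by $\lambda_0$ changes the quotient by $o(1)$. Hence
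$$\limsup_n(\Xi_t^n|V^n)\le\bar{\mathcal H}_t^\circ(X_t,P_t;V).$$

By Fatou's lemma, the weak $L^1$ limit of a dominated sequence is a.e. at most its pointwise upper limit. Thus, for a.e. $t$, we have $(\Xi_t|V)\le\bar{\mathcal H}_t^\circ(X_t,P_t;V)$ for all $V\in\mathcal V$. As $\mathcal V$ is dense, (i) follows.

The same use of Lemma 5(c), with $f^n=\lambda_0^n\varphi+\lambda^n\cdot G$, proves (ii). It needs only the second part of (12).

### Proof of (iii)

Fix $V\in\mathcal V$. Let $O$ be an open rational interval intersected with $[0,T]$, and let $r\in\mathbb Q$. Call $(O,r)$ *good* if, for all large $n$,
$$Dh_{\delta_n}(s,X_s^{n,\sigma})V^n\le r\qquad\text{whenever }s\in O\text{ and }\chi^n(s,\sigma)>0.$$
For a good pair, $(g_s^n|V^n)\,ds\le r\,\eta^n$ on $O$ for large $n$. In the limit, $(\Gamma_s|V)\le r$ for $\eta$-a.e. $s\in O$.

If $r>h^>(t,X_t;V)$, then $(O,r)$ is good for some $O\ni t$. Otherwise there would be violations at times $t_j\to t$ with indices $n_j\to\infty$. Lemma 5(c), (4) and (12) would turn these into a sequence admissible for $h^>(t,X_t;V)$ whose quotients have upper limit at least $r$, a contradiction.

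There are countably many triples $(V,O,r)$. So, for $\eta$-a.e. $t$, we have $(\Gamma_t|V)\le h^>(t,X_t;V)$ for all $V\in\mathcal V$. This proves (iii) and Theorem 1. ∎

### Proof of Theorem 2

Use the multipliers of Step 6 and repeat the construction with $\mathcal D=\emptyset$. Then $\Omega=C$, $\mathbb P=\mu_0$ and $V^n=V$. Statements (11), (13) and the second part of (12) still hold, so the proofs of (ii)–(iv) are unchanged.

By (13) and dominated convergence, the functions
$$(\Lambda_t^n|V)=(P_t^n|\mathbf A_tV)-(\Xi_t^n|V)$$
converge weakly in $L^1(0,T)$ to $(\mathbf A_t^*P_t-\Xi_t|V)$. The argument for (i), applied to $f^n=\lambda_0^n\bar L(t,\cdot)$, now involves no costate and gives (i′).

When $\bar L,\varphi,G$ are differentiable, the explicit expressions for $\Lambda_t^n$ and $Z^n$ in Step 6 converge to the stated derivatives. ∎

## 6. The Euclidean case and the proof of Theorem 3

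Let $C=\mathbb R^d$. By Skorokhod's theorem, any approximating sequence can be realised on one probability space with almost sure convergence. Then $X_n\to X$ and $V_n\to V$ in $L^q$.

In the quotient for $\bar{\mathcal H}_t$ we may replace $V_n$ by $V$, by the Lipschitz bound. We may then replace $P_n$ by $P$, because the quotients of $\bar F$ are dominated by $\bar k(t)(|V|+\|V\|_q)\in L^q$. So $\bar{\mathcal H}_t^\circ$ is **Clarke's directional derivative** of $X\mapsto\bar{\mathcal H}_t(X,P)$ on $L^q$, maximised over realisations of $[X,V,P]$.

For pair interactions the adjoint inclusion takes a pointwise form. Write $\partial_{\rm Cl}$ for Clarke's gradient in Euclidean space.

**Proposition 7.** *Suppose that, at a given time $t$,*
$$A(t,\mu,c,\bar u(t))=\int a(c,c')\,d\mu(c'),\qquad L(t,\mu,\bar u(t))=\iint l\,d\mu\,d\mu,$$
*with $a,l$ Lipschitz on $\mathbb R^{2d}$. Put $H_p=p\cdot a-\lambda_0l$. Then every $\Xi\in\partial\bar{\mathcal H}_t(X,P)$ has the form*
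$$\Xi(\omega)=\int\big(\alpha_1(\omega,\omega')+\alpha_2(\omega',\omega)\big)\,d\mathbb P(\omega'),$$
*where $(\alpha_1,\alpha_2)(\omega,\omega')\in\partial_{\rm Cl}H_{P(\omega)}(X(\omega),X(\omega'))$ a.e. In particular, if $a,l$ do not depend on $c'$, then $\Xi\in\partial_{\rm Cl}H_P(X)$ almost surely.*

*Proof.* With $H_p^\circ$ denoting Clarke's directional derivative, define a continuous sublinear functional on $L^q(\Omega^2;\mathbb R^{2d})$ by
$$\mathcal N(W)=\iint H^\circ_{P(\omega)}\big(X(\omega),X(\omega');W(\omega,\omega')\big)\,d\mathbb P\,d\mathbb P .$$
Write $\widetilde V(\omega,\omega')=(V(\omega),V(\omega'))$.

Along an almost surely convergent approximating sequence, the pointwise quotients of $H_{P_n}$ are bounded by a constant times
$$(1+|P_n(\omega)|)\big(|V_n(\omega)|+|V_n(\omega')|\big).$$
These bounds are uniformly integrable, by Hölder's inequality and the uniform integrability of $|V_n|^q$. Also, $p\mapsto H_p$ is continuous for the Lipschitz seminorm. Fatou's lemma therefore gives $(\Xi|V)\le\mathcal N(\widetilde V)$.

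By Hahn–Banach, the functional $\widetilde V\mapsto(\Xi|V)$ extends to some $(\alpha_1,\alpha_2)\in L^{q'}(\Omega^2;\mathbb R^{2d})$ dominated by $\mathcal N$. Testing with $1_Bw$, for $w\in\mathbb Q^{2d}$, gives the inclusion. Testing with $\widetilde V$ gives the formula. The last assertion follows from the convexity of $\partial_{\rm Cl}$. ∎

The same proof applies to integral terminal costs.

### Proof of Theorem 3

Write $c=(z,x,y)$. Let $T=2$, and let $\mu_0$ be uniform on $[0,1]\times\{(0,0)\}$.

For $j\ge0$ put $\psi_j(z)=\sin(2^{j+1}\pi z)$. Define $f(z,2^{-j})=2^{-j}\psi_j(z)$ and interpolate affinely in $x$ on each interval $[2^{-j-1},2^{-j}]$. Set $f=0$ for $x\le0$, and $f(z,x)=f(z,1)$ for $x\ge1$. Then $f$ is $2\pi$-Lipschitz in $z$ and $3$-Lipschitz in $x$. Take
$$A=\begin{cases}\big(0,\ u_1,\ \tfrac13u_2\cos(tz)\big),&t<1,\\[2pt] \big(0,\ 0,\ f(z,x)\big),&t\ge1,\end{cases}
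\qquad L=0,\qquad\varphi(\mu)=\int\Big(|y|-\frac x8\Big)d\mu .$$

*The control $\bar u=0$ is a global minimiser.* Its cost is zero. Under any control, all agents end with the same $x=\int_0^1u_1\,dt\le1$, and with $y=w(z)+f(z,x)$ for a $\frac13$-Lipschitz function $w$. If $x\le0$, the cost is nonnegative.

Otherwise choose $j$ with $2^{-j-1}\le x\le2^{-j}$, and put $\psi=\psi_j+\psi_{j+1}$. By orthogonality, $\int_0^1f(z,x)\psi\,dz=x/2$. For each of the two sines, subtract from $w$ its midpoint value on each period. This gives
$$\Big|\int_0^1w\psi\,dz\Big|\le\frac13\cdot\frac{2^{-j}+2^{-j-1}}4\le\frac x4 .$$
Since $|\psi|\le2$, we obtain $\int_0^1|y|\,dz\ge x/8$. So the cost is again nonnegative.

*Every costate is randomised.* Take any multipliers as in Theorem 1. Here $\lambda_0=1$, $\eta=0$, and $X_t=(z,0,0)$ with $z$ uniform. Proposition 7 gives:

* $P_2^x=1/8$;
* $P^y$ is constant in time, and $P$ is constant on $[0,1]$;
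* $|\Xi_t^x|\le3|P^y|$ for a.e. $t\in[1,2]$.

Condition (iv) says that, for a.e. $t<1$, the linear function
$$u\mapsto u_1\,\mathbb EP_1^x+\tfrac13u_2\,\mathbb E[P^y\cos(tz)]$$
is maximal at $0$. So both coefficients vanish.

From the first coefficient,
$$\tfrac18=\mathbb E(P_2^x-P_1^x)\le3\,\mathbb E|P^y| .$$
From the second, expanded in powers of $t$, we get $\mathbb E[P^yz^{2j}]=0$ for all $j$. Even polynomials are dense in $C[0,1]$. Therefore
$$\mathbb E[P^y\mid z]=0,\qquad\mathbb E|P^y|\ge\tfrac1{24}.$$
Hence $P^y$ is not a function of $z$, and $P_t$ is not a function of $X_t$ for any $t$. ∎

**Remark.** The example also shows why $P_n$ must be allowed to vary when $E$ is infinite-dimensional. Regard it as a single agent with state $(x,y(\cdot))\in\mathbb R\times L^2(0,1)$. For each fixed $p\in L^2$, the map $x\mapsto\langle p,f(\cdot,x)\rangle$ has strict derivative zero at $0$, since $\langle p,\psi_j\rangle\to0$. If the definition of $\partial$ required $P_n=P$, then (i) and (ii) would force $P^x\equiv1/8$, contradicting (iv).

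## 7. The earlier theorems, and an application

### Proof of Corollary 4

Take $q=1$. Absorb the dependence of the feedback on $c$ into $A$, and extend the data of [1] from $\mathcal P_c(C)$ to $\mathcal P_1(C)$ by Lipschitz continuity. The hypotheses of [1] then give (H1)–(H3), with $\bar k$ constant. The flow $\bar X_t(c)$ is continuous on $[0,T]\times\Sigma$, where $\Sigma=\operatorname{supp}\mu_0$ is compact.

*Differentiability.* Suppressing the arguments $t,\bar\mu_t,\bar u(t)$ of $A$, we claim that the derivative of $\bar F(t,\cdot)$ at $\bar X_t$ is
$$(\mathbf A_tV)(c)=D_cA(\bar X_t(c))V(c)+\int\nabla_\mu A(\bar X_t(c))(\bar X_t(c'))\,V(c')\,d\mu_0(c').\tag{14}$$
By (HA2) of [1], both kernels are norm continuous. As $\Sigma$ is compact, $\mathbf A_t$ is bounded.

Let $X'\in K$ take finitely many values, and put $X^s=\bar X_t+s(X'-\bar X_t)$. Its law has compact support. Split the increment of $\bar F$ as
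$$\big[A([X^s],X^s)-A([X^s],\bar X_t)\big]+\big[A([X^s],\bar X_t)-A(\bar\mu_t,\bar X_t)\big].$$
After division by $s$, the first bracket converges pointwise by the joint continuity of $D_cA$. The second converges by differentiability in $\mu$. Dominated convergence gives (14) in the direction $X'-\bar X_t$, and density and the Lipschitz bound extend it to all $X'\in K$.

In the same way,
$$D\bar L(t,\bar X_t)=\nabla_\mu L\circ\bar X_t,\qquad D\varphi(\bar X_T)=\nabla_\mu\varphi\circ\bar X_T .$$
Theorem 2 now gives the maximum condition, with
$$P_t=-D\varphi(\bar X_T)+\int_t^T\big(\mathbf A_s^*P_s-D\bar L(s,\bar X_s)\big)ds.\tag{15}$$

*Regularity of the costate.* Let $\mathcal C\subset\mathbb X^*$ be the closed subspace of norm-continuous maps $\Sigma\to Y^*$. It contains $D\varphi$ and $D\bar L$, and by (14) it is invariant under $\mathbf A_s^*$.

It is also stable under weak\* integration of bounded weak\* measurable curves $\xi_s\in\mathcal C$. Indeed, $s\mapsto\langle\xi_s(c),y\rangle$ is measurable, being a limit of averages over small balls. So the integral can be computed pointwise in $c$, and it is norm continuous in $c$ by dominated convergence.

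The Picard iterates for (15) therefore lie in $\mathcal C$, and $t\mapsto P_t$ is a Lipschitz curve in $\mathcal C$. Thus $\nu_t=(\bar X_t,P_t)_\#\mu_0$ is a Lipschitz curve in $\mathcal P_c(C\times Y^*)$. It has the marginal and terminal value required in [1].

*The Hamiltonian flow.* By (14) and (15), the curves $(\bar X_t(c),P_t(c))$ are integral curves of the field
$$(c,p)\mapsto\Big(A(c),\ -D_cA(c)^*p-\int\nabla_\mu A(c')(c)^*p'\,d\nu_t(c',p')+\nabla_\mu L(c)\Big).$$
This is the Hamiltonian field of [1]. The chain rule gives its continuity equation for $C^1$ test functions that depend on $p$ through finitely many pairings $\langle p,y\rangle$.

If $Y^*$ is separable, in particular if $Y$ is reflexive, Pettis' theorem makes the pointwise integrals Bochner integrals. All $C^1$ test functions are then allowed, and we recover the statements of [1] exactly. ∎

### The theorem of Urrea and Treumún

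Take $q=2$ and $C=\mathbb R^d$. The curve $\bar\mu$ is compact, so the local Lipschitz hypotheses of [14] give (H2) for a minimiser of finite cost. The splitting above shows that $\bar F(t,\cdot)$ is differentiable. The flow is invertible, so functions of $\zeta$ are functions of $X_t$.

If $V=w(X)$ with $w$ continuous and of linear growth, every approximating sequence satisfies $\|V_n-w(X_n)\|_2\to0$. Hence $\Psi^\circ(X;w(X))$ is the generalised derivative of [14]. Theorem 2 therefore gives [14, Theorem 2.1] without its structural assumption on $L$, and it also allows terminal constraints.

### A continuum of strategies

Let $C=\mathbb R^d\times\mathcal P([0,1])$, with the bounded Lipschitz norm on measures. Distribution functions identify $Y$ with $\mathbb R^d\times L^1(0,1)$, which is not reflexive. The controlled replicator system of [3] is
$$A(\mu,(x,\mathsf m),u)=\Big(\int e(x,v)\,d\mathsf m(v)+u(x,\mathsf m),\ \ \big(\pi-\textstyle\int\pi\,d\mathsf m\big)\,\mathsf m\Big),$$
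where
$$\pi(v)=\iint \mathsf j(x,v,x',v')\,d\mathsf m'(v')\,d\mu(x',\mathsf m').$$
Let $e$ and the payoff $\mathsf j$ be bounded and Lipschitz. Let $U$ be a uniformly bounded set of Lipschitz feedbacks, with locally uniform convergence.

Multiplication by a bounded Lipschitz function is a bounded operator for the bounded Lipschitz norm. Also $\|g\mathsf m\|_{\rm BL}\le\|g\|_\infty$ for probability measures $\mathsf m$. These two facts give the Lipschitz bound on $A$ in (H2). Moreover $c+\theta A\in C$ whenever $2\theta\|\mathsf j\|_\infty\le1$, which gives (H3). Theorem 1 therefore applies to this model, with any costs and constraints satisfying (H1) and (H2).
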